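\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ess}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title{Singularities and finiteness in crystalline cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a proper scheme over a perfect field of characteristic $p$ has an isolated singular point, of any type, then neither its crystalline cohomology nor its periodic topological cyclic homology is finitely generated. Non-isolated singularities, however, can go unnoticed: over every such field there are singular projective varieties on which both theories agree with those of a smooth variety. This answers the question of whether a singular proper variety can have finitely generated crystalline cohomology.

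Along the way we obtain a criterion for smoothness in terms of crystalline cohomology with coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. The crystalline cohomology of a smooth and proper $k$-scheme is a finitely generated $W$-module \cite{Ber}. Its homotopical relative, the periodic topological cyclic homology $TP$ of \cite{HeTP}, has the corresponding property \cite{BM,AMN}. This paper is about the converse: does finite generation force smoothness?

The evidence has pointed to a positive answer. Bhatt \cite{Bh} proved that a proper local complete intersection has infinitely generated crystalline cohomology if it has an isolated singularity of certain toric or conical types, an ordinary double point for instance. His work leaves open whether any singular proper variety has finitely generated crystalline cohomology. For $TP$, the computations for truncated polynomial algebras in \cite{Ho} point the same way.

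In characteristic zero, periodic cyclic homology is insensitive to nilpotent ideals \cite{Go}. Dundas and Kittang \cite{DK} explain this by a count. They sort the words in the cyclic bar construction by the number $j$ of letters from the ideal. Summing over the ways of marking one such letter factors multiplication by $j$ through a free cyclic object, and the Tate construction vanishes on free objects. We consider the case where $j=p$ is not invertible. The free orbits still disappear. What remains are the words fixed by rotation, and these turn out to detect every isolated singularity.

\begin{theo}\label{thm:main}
Let $X$ be a proper $k$-scheme. Suppose that $x$ is an isolated point of the singular locus of $X$, and let $e$ be the embedding dimension of $X$ at $x$.
\begin{enumerate}
\item The image of $H^e_\crys(X/W)\to H^e_\crys(X/k)$ has infinite dimension. In particular $H^e_\crys(X/W)$ is not a finitely generated $W$-module.
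\item The vector space $HP_e(X/k)$ has infinite dimension, and $TP_*(X)$ is not finitely generated over $TP_*(k)$.
\end{enumerate}
\end{theo}

Nevertheless, the answer to the question is no.

\begin{theo}\label{thm:examples}
For every $k$ and every $d\geq 2$ there are a singular, geometrically integral, projective $k$-variety $X$ of dimension $d$, an elliptic curve $E$, and a finite flat map
$$X\to E\times\PP^{d-1}$$
which induces an isomorphism on crystalline cohomology and an equivalence on $THH$ and $TP$. In particular $H^*_\crys(X/W)$ and $TP_*(X)$ are finitely generated. The variety $X$ has hypersurface singularities, and it is normal if $d\geq3$.
\end{theo}

\begin{remark}
\begin{enumerate}
\item Nothing is assumed about the singularity in Theorem \ref{thm:main}. It need not be reduced, quasi-homogeneous, liftable or a complete intersection, and $X$ may have arbitrary singularities elsewhere.
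\item The dimensions in Theorem \ref{thm:examples} are the smallest possible. By Theorem \ref{thm:main}, finite generation is equivalent to smoothness for reduced proper curves and for normal proper surfaces.
\item We do not classify the non-isolated singularities that escape detection.
\end{enumerate}
\end{remark}

\subsection{Notation}
Schemes are separated and of finite type over $k$. We put $W_r=W/p^r$, and $H^*_\crys(X/W)$ is the cohomology of the derived limit of the complexes $R\Gamma_\crys(X/W_r)$. Our proofs apply equally to $\lim_rH^*_\crys(X/W_r)$. Divided powers are written $\gamma_n$, with $\gamma_n=0$ for $n<0$. Hochschild homology is derived, as are all tensor products in Section \ref{sec:TP}. The sphere spectrum is $\ess$, and $C_p$ is the cyclic group of order $p$.

All our statements may be checked after a finite extension of $k$. We shall therefore assume that the singular point under consideration is rational.

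\subsection{Side results}
Coefficients reveal all singularities. If $T$ is a divided power thickening over $k$ of an open subscheme $U\subseteq X$, the Frobenius of $T$ factors through $U$. Pulling back a line bundle $L$ on $X$ along these maps defines a crystal $F^*L$.

\begin{prop}\label{prop:twist}
A closed subscheme $X\subseteq\PP^N$ of dimension $d$ is smooth if and only if $H^*_\crys(X/k,F^*\cO(i))$ has finite dimension for $i=0,\dots,d$.
\end{prop}

\subsection{The core of the proof of Theorem \ref{thm:main}}
Near $x$, embed $X$ in a smooth scheme of dimension $e$, and let $f$ be a minimal generator of the ideal. In both theories there are classes of the form
$$(\text{a divided power of }f)\cdot(\text{a form of degree }e).$$
We must show that infinitely many of these are independent, and that they extend to $X$.

Independence comes from the orbit count. In crystalline cohomology, $C_p$ rotates the terms of the $p$-th derivative of a divided power (Lemma \ref{lem:orbits}). In $TP$ it rotates words with $p$ letters from a bimodule (Lemma \ref{lem:exact}). Only the extension to $X$ needs $x$ to be isolated.

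The orbit count resembles the method of \cite{DK} but uses none of its theorems. Several ideas are borrowed. Divided powers times top forms are the classes with which Avramov and Vigu\'e-Poirrier \cite{AV} detect singularities in Hochschild homology. The functional in Lemma \ref{lem:Phi} is a Cartier operator, and Lemma \ref{lem:orbits} computes a $p$-curvature in the sense of \cite{Katz}. The use of $C_p$-Tate constructions as a Cartier isomorphism goes back to Kaledin \cite{Kal}. The varieties in Theorem \ref{thm:examples} are modelled on bielliptic surfaces.

\section{Free orbits and crystalline cohomology}\label{sec:crys}

\subsection{A minimal presentation}\label{sec:setup}
Let $x$ be a singular rational point of $X$, not necessarily isolated, with embedding dimension $e$. A minimal set of generators of its maximal ideal defines a map to affine $e$-space which is unramified at $x$. Locally, an unramified map is a closed immersion followed by an \'etale map. So $x$ has an affine neighbourhood
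$$U=\Spec A,\qquad A=R/I,$$
where $R$ is a domain, \'etale over $k[s]=k[s_1,\dots,s_e]$. If $\fm\subseteq R$ is the ideal of $x$, then $s_i\in\fm$ and $I\subseteq\fm^2$.

Since $x$ is singular, $I_\fm\neq0$. Hence $\dim U<e$, and we can fix
$$f\in I\smallsetminus\fm I.$$

Let $D$ be the divided power envelope of $I$ in $R$. The commuting derivations $\partial_i=\partial/\partial s_i$ extend to $D$, with $\partial_i\gamma_n(a)=\gamma_{n-1}(a)\partial_ia$ for $a\in I$. The complex $D\otimes_R\Omega^*_R$ computes $H^*_\crys(U/k)$ \cite[7.1]{BO}. Writing $\vol=ds_1\wedge\dots\wedge ds_e$, we get
$$H^e_\crys(U/k)=\Big(D\Big/\sum_i\partial_iD\Big)\cdot\vol.$$

\begin{lemma}\label{lem:orbits}
We have $\partial_i^pD\subseteq\fm D$ for every $i$.
\end{lemma}
\begin{proof}
Put $\partial=\partial_i$. The operator $\partial^p$ is a derivation. It vanishes on $k[s]$, and hence on the \'etale extension $R$. Since the elements $\gamma_n(a)$ with $a\in I$ generate $D$ as an $R$-algebra, it suffices to treat these. Repeated differentiation gives
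$$\partial^p\gamma_n(a)=\sum_\pi\gamma_{n-|\pi|}(a)\prod_{b\in\pi}\partial^{|b|}a.$$
Here $\pi$ runs over the partitions of the set $\Z/p$, $|\pi|$ is the number of blocks, and $|b|$ is the size of the block $b$.

Rotation of $\Z/p$ permutes the partitions without changing the summands, so each free orbit contributes a multiple of $p$. As $p$ is prime, the only fixed partitions are the one into singletons and the one with a single block. Therefore
$$\partial^p\gamma_n(a)=\gamma_{n-p}(a)(\partial a)^p+\gamma_{n-1}(a)\partial^pa.$$
The last term is zero, and $\partial a\in\fm$ because $a\in\fm^2$.
\end{proof}

Let $k\langle\xi\rangle$ be the divided power algebra on one variable. Since $\xi\gamma_j(\xi)=(j+1)\gamma_{j+1}(\xi)$, the quotient $Q=k\langle\xi\rangle/(\xi)$ has the basis $\gamma_{pn}(\xi)$, $n\geq0$. Put
$$\omega_n=\gamma_{pn}(f)\,(s_1\cdots s_e)^{p-1}\,\vol.$$

\begin{lemma}\label{lem:Phi}
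There is a $k$-linear map $\Phi\colon H^e_\crys(U/k)\to Q$ such that
$$\Phi(\omega_n)=(-1)^e\gamma_{pn}(\xi)\qquad\text{and}\qquad\Phi(a^p\omega)=a(x)^p\Phi(\omega)\quad\text{for }a\in R.$$
\end{lemma}
\begin{proof}
The envelope $D$ is the quotient of the divided power algebra $\Gamma_R(I)$ by the ideal generated by the elements $\gamma_1(a)-a$, for $a\in I$ \cite[proof of 3.19]{BO}. Choose an $R$-linear map $I\to(R/\fm)\xi$ sending $f$ to $\xi$. The induced ring map $\Gamma_R(I)\to k\langle\xi\rangle\to Q$ kills both $\gamma_1(a)$ and $a$ for $a\in I$. We obtain a ring map $\ev\colon D\to Q$ with $\ev(\fm D)=0$ and $\ev\gamma_j(f)=\gamma_j(\xi)$. Define
$$\Phi(g\cdot\vol)=\ev\big(\partial_1^{p-1}\cdots\partial_e^{p-1}g\big).$$
By Lemma \ref{lem:orbits} this vanishes for $g\in\partial_iD$, so $\Phi$ is well defined. The second formula holds because derivations commute with multiplication by $p$-th powers.

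For the first formula, expand $\Phi(\omega_n)$ by the Leibniz rule. A term lies in $\fm D$ unless every factor $s_i^{p-1}$ has been differentiated $p-1$ times. The one remaining term is $((p-1)!)^e\gamma_{pn}(f)=(-1)^e\gamma_{pn}(f)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}(1) and Proposition \ref{prop:twist}}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Shrink $\Spec R$ so that $V=U\smallsetminus\{x\}$ is smooth. Let $R_r$ be the \'etale lifting of $R$ over $W_r[s]$, equipped with the lifting $s_i\mapsto s_i^p$ of Frobenius. Let $\mathcal D_r$ be the divided power envelope of $U$ in $\Spec R_r$, compatible with the divided powers of $p$.

Lift $f$ to $\lim_rR_r$. The formula for $\omega_n$ then defines compatible sections of $\mathcal D_r\otimes\Omega^e_{R_r}$. They are closed, since $e$ is the top degree. So $\omega_n$ lifts to a class $\tilde\omega_n\in H^e_\crys(U/W)$.

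Over the smooth scheme $V$, the Frobenius lifting determines maps of complexes
$$(\mathcal D_r\otimes\Omega^*_{R_r})|_V\to W_r\Omega^*_V$$
to the de Rham--Witt complex. These are compatible in $r$, and they are quasi-isomorphisms \cite[II.1.1 and II.1.4]{Il}. Now $W_r\Omega^e_V=0$, because $\dim V<e$. Thus the maps vanish on the subcomplexes $\mathcal D_r\otimes\Omega^e_{R_r}[-e]$, from which $\tilde\omega_n$ comes. It follows that $\tilde\omega_n$ restricts to zero in $H^e_\crys(V/W)$.

By the Mayer--Vietoris sequence for the cover $X=U\cup(X\smallsetminus\{x\})$, the class $\tilde\omega_n$ extends to $H^e_\crys(X/W)$. The images of these extensions under
$$H^e_\crys(X/W)\to H^e_\crys(X/k)\to H^e_\crys(U/k)\xrightarrow{\Phi}Q$$
are linearly independent by Lemma \ref{lem:Phi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
If $X$ is smooth, the groups in question are computed by a bounded de Rham complex with coherent terms, and so have finite dimension.

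For the converse, let $\mathcal K$ be the derived direct image on the Zariski site of the structure sheaf of the crystalline site of $X/k$. A local function $a$ on $X$ acts on every divided power thickening by the $p$-th power of any lift of $a$. This makes $\mathcal K$ a complex of $\cO_X$-modules. It is bounded with quasi-coherent cohomology, as one sees from the de Rham complex of a divided power envelope. Moreover
$$R\Gamma_\crys(X/k,F^*\cO(i))\simeq R\Gamma(X,\mathcal K(i)).$$
The scalars are twisted by Frobenius, which does not affect dimensions.

After a finite extension of $k$, choose a finite linear projection $\pi\colon X\to\PP^d$. By Beilinson's resolution of the diagonal \cite{Bei}, $\pi_*\mathcal K(d)$ is a finite iterated extension of shifts of the complexes
$$R\Gamma(X,\mathcal K(d-j))\otimes_k\Omega^j_{\PP^d}(j),\qquad 0\leq j\leq d.$$
The hypothesis therefore makes the cohomology sheaves of $\mathcal K$ coherent.

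Suppose that $X$ has a singular point $x$, and choose $U$ as in \ref{sec:setup}. Then $H^e_\crys(U/k)$ is a finitely generated $A$-module for the action by $p$-th powers. The second formula of Lemma \ref{lem:Phi} shows that $\Phi$ has finite-dimensional image. The first shows that $\Phi$ is onto $Q$, a contradiction.
\end{proof}

\section{Relations between $TP$ and the homology of the residue field}\label{sec:TP}

We recall the facts that we need.
\begin{enumerate}
\item[(a)] We have $THH_*(k)=k[\sigma]$ and $\pi_*THH(k)^{tC_p}=k[t^{\pm1}]$, with $|\sigma|=2$ and $|t|=-2$. The cyclotomic Frobenius $\varphi_k$ induces an injective ring map between them. For a $k$-scheme $X$,
$$THH(X)/\sigma\simeq HH(X/k),\qquad THH(X)^{tC_p}\simeq TP(X)/p\simeq HP(X/k).$$
See \cite[IV.4]{NS} and \cite[Section 6]{BMS}.
\item[(b)] For a smooth $k$-algebra $S$ there is a natural isomorphism $THH_*(S)\cong\Omega^*_{S/k}[\sigma]$ \cite[Theorem B]{He}.
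\item[(c)] For a connective ring spectrum $S$ and a connective bimodule $M$, rotating the $p$ letters from $M$ defines a $C_p$-action on $THH(S;M^{\otimes_Sp})$, and there is a map
$$\varphi_M\colon THH(S;M)\to THH(S;M^{\otimes_Sp})^{tC_p}.$$
It is natural and lax symmetric monoidal in the pair $(S,M)$. For $M=S$ it is the cyclotomic Frobenius. See \cite{LM,KMN}.
\end{enumerate}

\subsection{Words with $p$ letters}
Regard a connective $k$-module spectrum $M$ as a symmetric bimodule, and put
$$\Psi(M)=THH(k;M^{\otimes_kp})^{tC_p}.$$
This is a module over $\Psi(k)=THH(k)^{tC_p}$. The following lemma is the counterpart of Lemma \ref{lem:orbits}. The argument is standard; compare \cite[III.1.1]{NS}.

\begin{lemma}\label{lem:exact}
The functor $\Psi$ preserves cofiber sequences. Consequently $\varphi_{\Sigma^jk}$ is identified with $\Sigma^j\varphi_k$.
\end{lemma}
\begin{proof}
Given a cofiber sequence $M'\to M\to M''$, filter $THH(k;M^{\otimes p})$ by the number $i$ of letters from $M'$. The filtration is finite and $C_p$-equivariant. Its $i$-th subquotient is a sum indexed by the $i$-element subsets of $\Z/p$, which record the positions of these letters. For $0<i<p$ rotation permutes the subsets freely. The subquotient is then induced from the trivial group, so its Tate construction vanishes. The cases $i=p$ and $i=0$ contribute $\Psi(M')$ and $\Psi(M'')$.

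The source of $\varphi_M$ preserves cofiber sequences as well, so $\varphi$ commutes with suspension.
\end{proof}

Keep the notation of \ref{sec:setup}, and from now on let
$$M=k\otimes_Ak,\qquad\text{so that}\qquad\pi_*M=\Tor^A_*(k,k).$$
Since $A$ is a $k$-algebra, $M$ is a symmetric $k$-bimodule. It is a sum of suspensions of $k$, and so $THH_*(k;M)\cong(\pi_*M)[\sigma]$. The map of pairs $(A,A)\to(k,M)$ induces
$$\rho\colon THH(A)\to THH(k;M).$$
Modulo $\sigma$, this is the reduction map $HH(A/k)\to HH(A/k)\otimes_Ak\simeq M$. We also write $\rho$ for its composite with $THH(X)\to THH(A)$.

\begin{lemma}\label{lem:indep}
Let $z_1,\dots,z_r\in THH_*(X)$ be homogeneous classes whose images under $\rho$ are linearly independent over $k[\sigma]$. Then their Frobenius images in $\pi_*THH(X)^{tC_p}$ are linearly independent over $k[t^{\pm1}]$.
\end{lemma}
\begin{proof}
There are projections $\lambda_a\colon M\to\Sigma^{j_a}k$, for $a=1,\dots,r$, such that the matrix $(\lambda_a\rho z_i)$ over $k[\sigma]$ has nonzero determinant. The maps of pairs $(A,A)\to(k,M)\to(k,\Sigma^{j_a}k)$ induce $\Psi(k)$-linear maps
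$$THH(X)^{tC_p}\to THH(A)^{tC_p}\to\Psi(M)\to\Psi(\Sigma^{j_a}k)\simeq\Sigma^{j_a}\Psi(k).$$
By (c) and Lemma \ref{lem:exact}, the $a$-th of these sends $\varphi(z_i)$ to $\varphi_k(\lambda_a\rho z_i)$. The resulting matrix has nonzero determinant, because $\varphi_k$ is an injective ring map on homotopy groups.
\end{proof}

\subsection{A supply of classes}

\begin{lemma}\label{lem:classes}
For every $n\geq0$ there is a class $c_n\in THH_{e+2n}(A)$ with nonzero image in $\Tor^A_{e+2n}(k,k)$.
\end{lemma}
\begin{proof}
Let $B=R/(f)$. By the theorem of Gulliksen and Schoeller \cite[6.3.5]{Av}, $\Tor^A_*(k,k)$ is the free divided power algebra on the variables of an acyclic closure of $k$ over $A_\fm$. The variables of degrees one and two correspond to bases of $\fm/\fm^2$ and $I/\fm I$. For the hypersurface $B$ there are only $e$ variables of degree one, and one variable of degree two corresponding to $f$ \cite{Ta}. This has two consequences:
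\begin{itemize}
\item $\Tor^B_*(k,k)\to\Tor^A_*(k,k)$ is injective, since $f\notin\fm I$;
\item $\Tor^B_*(k,k)$ is free over the exterior algebra $\Tor^R_*(k,k)$.
\end{itemize}
By the first, it suffices to construct the classes for $B$.

Put $H=HH(k[s]/k)\simeq k\otimes THH(\ess[s])$. The unit $k\to THH(k)$ makes $THH(k[s])\simeq THH(k)\otimes THH(\ess[s])$ an $H$-algebra. Hence $THH(B)$ is an $H$-algebra too. The top homotopy group of $H$ is $k[s]\cdot\vol$, in degree $e$, which gives a map of $H$-modules
$$\Sigma^ek[s]\simeq\tau_{\geq e}H\to H.$$
Tensor it over $H$ with the terms of $THH(B)\to HH(B/k)\to k\otimes_Bk$. Writing $\Theta=THH(B)\otimes_Hk[s]$, and using that $R$ is \'etale over $k[s]$, we obtain a commutative diagram
$$\begin{CD}
\Sigma^e\Theta@>>>\Sigma^eHH(B/R)@>>>\Sigma^eHH(B/R)\otimes_Bk\\
@VVV@VVV@VVV\\
THH(B)@>>>HH(B/k)@>>>k\otimes_Bk.
\end{CD}$$

As $f$ is a nonzerodivisor, $HH_*(B/R)$ is a divided power algebra over $B$ on one generator of degree two. So the upper right map is surjective on homotopy groups, and its target has nonzero homotopy in each degree $e+2n$.

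Next, $\Theta/\sigma\simeq HH(B/R)$ has homotopy in even degrees only. Since $\Theta$ is connective, induction on the degree shows that the same is true of $\Theta$. Hence the upper left map is surjective on homotopy groups as well.

Finally, put $\Lambda=k\otimes_Rk\simeq H\otimes_{k[s]}k$. The right vertical map is obtained by tensoring $\tau_{\geq e}\Lambda\to\Lambda$ over $\Lambda$ with the free module $k\otimes_Bk$. It is therefore injective on homotopy groups. A nonzero class of degree $e+2n$ in the upper right corner now lifts to $\Sigma^e\Theta$, and the image of the lift in $THH(B)$ is the class we want.
\end{proof}

\subsection{Extending classes across the smooth locus}
Recall that an $A$-module is \emph{minimax} if it has a finitely generated submodule with Artinian quotient \cite{Zo}. Minimax modules are closed under submodules, quotients and extensions. A minimax module killed by $\fm$ has finite dimension over $k$.

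\begin{lemma}\label{lem:minimax}
Suppose that $V=U\smallsetminus\{x\}$ is smooth. Then $\operatorname{colim}_nTHH_{e+2n}(V)$, formed along multiplication by $\sigma$, is a minimax $A$-module.
\end{lemma}
\begin{proof}
A coherent sheaf $\mathcal F$ on $V$ is the restriction of a finitely generated $A$-module $N$. There is an exact sequence $N\to H^0(V,\mathcal F)\to H^1_\fm(N)$, and $H^a(V,\mathcal F)\cong H^{a+1}_\fm(N)$ for $a>0$. These local cohomology modules are Artinian, so every $H^a(V,\mathcal F)$ is minimax.

By (b), the homotopy sheaves of $THH$ on $V$ are coherent. The Zariski descent spectral sequence has finitely many columns, so each $THH_j(V)$ is minimax. Again by (b), $\sigma$ is an isomorphism on the homotopy sheaves in all large degrees. Hence the colimit is attained at a finite stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Shrink $U$ so that $V$ is smooth. Let $N_U$, $N_V$ and $N_x$ be the colimits along $\sigma$ of the groups
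$$THH_{e+2n}(A),\qquad THH_{e+2n}(V),\qquad THH_{e+2n}(k;M).$$
Thus $N_x\cong\bigoplus_{j\equiv e\ (\mathrm{mod}\ 2)}\pi_jM$. The maps $N_U\to N_V$ and $\rho\colon N_U\to N_x$ are $A$-linear, and $\fm$ kills $N_x$.

The element $\rho(c_n)$ has a nonzero component in $\pi_{e+2n}M$ and none in higher degrees. So $\rho(N_U)$ has infinite dimension.

Let $N_0$ be the kernel of $N_U\to N_V$. By Lemma \ref{lem:minimax}, $N_U/N_0$ is minimax. Its quotient $\rho(N_U)/\rho(N_0)$ is killed by $\fm$, and therefore has finite dimension. We conclude that $\rho(N_0)$ has infinite dimension.

An element of $N_0$ is represented by a class in some $THH_{e+2n}(U)$ which restricts to zero on $V$. Such a class extends to $X$, by the Mayer--Vietoris sequence for $X=U\cup(X\smallsetminus\{x\})$. Hence $THH_*(X)$ contains infinitely many homogeneous classes, of degrees congruent to $e$ modulo $2$, whose images under $\rho$ are independent over $k[\sigma]$.

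By Lemma \ref{lem:indep} and periodicity, $\pi_eTHH(X)^{tC_p}$ has infinite dimension. By (a), so do $HP_e(X/k)$ and $\pi_e(TP(X)/p)$. The last group is an extension of the $p$-torsion in $TP_{e-1}(X)$ by $TP_e(X)/p$. Since $TP_*(k)=W[t^{\pm1}]$, it follows that $TP_*(X)$ is not finitely generated over $TP_*(k)$.
\end{proof}

\section{Singularities that are not seen}

For a cyclic cover of degree prime to $p$, everything contributed by the singularities lies in the nontrivial eigenspaces of the covering group. We remove those eigenspaces by twisting with an elliptic curve.

\subsection{The construction}\label{sec:construction}
Let $m\geq2$ be prime to $p$, and put $G=\mu_m$. Let $E$ be an elliptic curve over $k$ carrying a line bundle $N$ of exact order $m$. The algebra $\bigoplus_{i=0}^{m-1}N^{-i}$ defines an \'etale $G$-torsor $\tilde E\to E$.

Fix $n,\ell\geq1$ and a form $g$ of degree $m\ell$ on $\PP^n$. Let $P$ and $P'$ be the total spaces of $\cO(\ell)$ and $\cO(m\ell)$, with fiber coordinates $y$ and $u$. Let $h\colon P\to P'$ be the finite flat map $u=y^m$. Embed $\PP^n$ in $P'$ as the graph $u=g$. Its preimage is the cyclic cover
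$$C=\{y^m=g\}\subseteq P,$$
on which $G$ acts by scaling $y$. The diagonal action on $\tilde E\times C$ is free, and we define
$$X=(\tilde E\times C)/G,\qquad q\colon X\to E\times\PP^n.$$
The map $q$ is finite and flat of degree $m$. The singularities of $X$ are \'etale locally those of $\tilde E\times C$.

\begin{lemma}\label{lem:cover}
The map $q$ induces equivalences on $R\Gamma_\crys(-/W_r)$ for all $r$, and on $HH(-/k)$.
\end{lemma}
\begin{proof}
Enlarge $k$ so that $G$ is constant. Since $m$ is invertible, taking invariants is exact and everything splits into eigenspaces. We use two observations.

First, $\Omega^1_E$ is trivial, and $R\Gamma(E,N^{-i})=0$ for $0<i<m$. So the nontrivial eigenspaces in the Hodge cohomology of $\tilde E$ vanish. The same is then true of $HH(\tilde E/k)$ and of $R\Gamma_\crys(\tilde E/W_r)$, and these agree with the corresponding invariants of $E$.

Second, since $du=my^{m-1}dy$, we have
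\begin{equation}\label{eq:inv}
(h_*\Omega^*_P)^G=\Omega^*_{P'}.
\end{equation}
This also holds for the evident liftings of $P$ and $P'$ over $W_r$.

\emph{Crystalline cohomology.} Lift $E$ to $W_r$. The torsor $\tilde E$ then lifts uniquely, and for the moment we let $E$, $\tilde E$, $P$ and $P'$ denote the liftings. Divided power envelopes commute with flat base change \cite[3.21]{BO}. So if $\mathcal D$ is the envelope of $\PP^n_k$ in $P'$, then $h^*\mathcal D$ is the envelope of $C$ in $P$. By \eqref{eq:inv},
$$\big(h_*(h^*\mathcal D\otimes\Omega^*_P)\big)^G=\mathcal D\otimes\Omega^*_{P'},$$
and therefore $R\Gamma_\crys(C/W_r)^G\simeq R\Gamma_\crys(\PP^n/W_r)$.

Now $X$ is closed in the smooth $W_r$-scheme $(\tilde E\times P)/G$. By flat base change again, the de Rham complex of its envelope pulls back, on the \'etale cover $\tilde E\times P$, to the external product of $\Omega^*_{\tilde E}$ and $h^*\mathcal D\otimes\Omega^*_P$. The K\"unneth formula, computed with affine covers, gives
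\begin{align*}
R\Gamma_\crys(X/W_r)&\simeq\big(R\Gamma_\crys(\tilde E/W_r)\otimes^L_{W_r}R\Gamma_\crys(C/W_r)\big)^G\\
&\simeq R\Gamma_\crys(E/W_r)\otimes^L_{W_r}R\Gamma_\crys(C/W_r)^G\\
&\simeq R\Gamma_\crys(E\times\PP^n/W_r).
\end{align*}
All the identifications are made by pullback maps, so the resulting equivalence is $q^*$.

\emph{Hochschild homology.} Let $\Spec S\subseteq\PP^n$ be an affine open on which $\cO(1)$ is trivial. Over it, the coordinate ring of $C$ is $S[y]\otimes^L_{k[v]}k$, where $v\mapsto y^m-g$. Likewise $S=S[u]\otimes^L_{k[v]}k$, where $v\mapsto u-g$. By \eqref{eq:inv} and the Hochschild--Kostant--Rosenberg theorem,
$$HH(S[u]/k)\to HH(S[y]/k)^G$$
is an equivalence. Tensoring over $HH(k[v]/k)$ with $k$ and gluing, we get $HH(\PP^n/k)\simeq HH(C/k)^G$. By \'etale descent \cite{WG} and the K\"unneth formula,
$$HH(X/k)\simeq\big(HH(\tilde E/k)\otimes_kHH(C/k)\big)^G\simeq HH(E/k)\otimes_kHH(\PP^n/k),$$
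which is $HH(E\times\PP^n/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We choose the data in \ref{sec:construction} over $\F_p$, with $n=d-1$.

If $p$ is odd, take $m=2$ and the curve $E\colon b^2=a^3-a$. If $p=2$, take $m=3$ and the curve $E\colon b^2+b=a^3$. In both cases $E$ has a rational point of order $m$, and hence a line bundle $N$ of order $m$.

Let $x_0,\dots,x_n$ be homogeneous coordinates on $\PP^n$, and put
$$g=\begin{cases}
x_0\cdots x_{m-1}&\text{if $n\geq2$,}\\
x_0^2x_1(x_0+x_1)&\text{if $n=1$ and $m=2$,}\\
x_0^2x_1&\text{if $n=1$ and $m=3$.}
\end{cases}$$
The hypersurface $C$ is singular exactly over the points where $g$ vanishes to order at least two. Such points exist in each case, so $X$ is singular. For $n\geq2$ they form a locus of codimension two, so $X$ is normal by Serre's criterion.

In each case $g$ vanishes simply along $x_1=0$. At the generic point of the corresponding divisor in $E\times\PP^n$, the equation of the cover $q$ is Eisenstein, also after extending $k$. As $q$ is flat, $X$ is geometrically integral. As $q$ is finite, $X$ is projective.

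By Lemma \ref{lem:cover} and passage to the limit, $q$ induces an isomorphism on crystalline cohomology. The same lemma, together with (a) of Section \ref{sec:TP}, shows that $THH(E\times\PP^n)\to THH(X)$ is an equivalence modulo $\sigma$. Both spectra are bounded below, so the map is an equivalence, and it induces an equivalence on $TP$. Since $E\times\PP^n$ is smooth and proper, $H^*_\crys(X/W)$ and $TP_*(X)$ are finitely generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN}
B.~Antieau, A.~Mathew and T.~Nikolaus.
On the Blumberg--Mandell K\"unneth theorem for $TP$.
\emph{Selecta Math. (N.S.)} 24 (2018).

\bibitem{Av}
L.~L. Avramov.
Infinite free resolutions.
In \emph{Six lectures on commutative algebra}, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem{AV}
L.~L. Avramov and M.~Vigu\'e-Poirrier.
Hochschild homology criteria for smoothness.
\emph{Internat. Math. Res. Notices} 1992, no.~1.

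\bibitem{Bei}
A.~A. Beilinson.
Coherent sheaves on $\PP^n$ and problems of linear algebra.
\emph{Funct. Anal. Appl.} 12 (1978).

\bibitem{Ber}
P.~Berthelot.
\emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}.
Lecture Notes in Math. 407, Springer, 1974.

\bibitem{BO}
P.~Berthelot and A.~Ogus.
\emph{Notes on crystalline cohomology}.
Princeton University Press, 1978.

\bibitem{Bh}
B.~Bhatt.
Torsion in the crystalline cohomology of singular varieties.
\emph{Doc. Math.} 19 (2014).

\bibitem{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze.
Topological Hochschild homology and integral $p$-adic Hodge theory.
\emph{Publ. Math. IH\'ES} 129 (2019).

\bibitem{BM}
A.~J. Blumberg and M.~A. Mandell.
The strong K\"unneth theorem for topological periodic cyclic homology.
\emph{Mem. Amer. Math. Soc.} (2024).

\bibitem{DK}
B.~I. Dundas and H.~{\O}. Kittang.
Integral excision for $K$-theory.
\emph{Homology Homotopy Appl.} 15 (2013).

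\bibitem{Go}
T.~G. Goodwillie.
Cyclic homology, derivations, and the free loopspace.
\emph{Topology} 24 (1985).

\bibitem{He}
L.~Hesselholt.
On the $p$-typical curves in Quillen's $K$-theory.
\emph{Acta Math.} 177 (1996).

\bibitem{HeTP}
L.~Hesselholt.
Topological Hochschild homology and the Hasse--Weil zeta function.
In \emph{An alpine bouquet of algebraic topology}, Contemp. Math. 708, 2018.

\bibitem{Ho}
R.~Horiuchi.
The non-nil-invariance of $TP$.
Preprint, 2017.

\bibitem{Il}
L.~Illusie.
Complexe de de Rham--Witt et cohomologie cristalline.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 12 (1979).

\bibitem{Kal}
D.~Kaledin.
Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie.
\emph{Pure Appl. Math. Q.} 4 (2008).

\bibitem{Katz}
N.~M. Katz.
Nilpotent connections and the monodromy theorem: applications of a result of Turrittin.
\emph{Publ. Math. IH\'ES} 39 (1970).

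\bibitem{KMN}
A.~Krause, J.~McCandless and T.~Nikolaus.
Polygonic spectra and $TR$ with coefficients.
arXiv:2302.07686.

\bibitem{LM}
A.~Lindenstrauss and R.~McCarthy.
On the Taylor tower of relative $K$-theory.
\emph{Geom. Topol.} 16 (2012).

\bibitem{NS}
T.~Nikolaus and P.~Scholze.
On topological cyclic homology.
\emph{Acta Math.} 221 (2018).

\bibitem{Ta}
J.~Tate.
Homology of Noetherian rings and local rings.
\emph{Illinois J. Math.} 1 (1957).

\bibitem{WG}
C.~A. Weibel and S.~C. Geller.
\'Etale descent for Hochschild and cyclic homology.
\emph{Comment. Math. Helv.} 66 (1991).

\bibitem{Zo}
H.~Z\"oschinger.
Minimax-Moduln.
\emph{J. Algebra} 102 (1986).

\end{thebibliography}

\end{document}
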